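\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}

\title{An inverse heat content problem for nonlinear diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a bounded Lipschitz domain in $\R^n$, $n\leq5$, is determined up to congruence by the total heat it holds when it is heated uniformly at a time dependent rate, provided the diffusion equation $\pr_tu-\Delta\varphi(u)=h(t)$ is not linear. The porous medium equation and the two-phase Stefan problem are included, and for these one measured curve is enough. The bound on the dimension is sharp: for every $n\geq6$ there are two non-congruent, strictly convex, analytic domains that give the same measurements for all $\varphi$. In every dimension we characterize the pairs of domains that cannot be told apart. The proof uses rapidly oscillating sources and a higher order expansion to extract from the data an algebra of polynomials that is preserved by the Laplacian.
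\end{abstract}

\section{Introduction}

Let us first recall the inverse problem for the heat content, a parabolic relative of Kac's question \cite{Kac} about the shape of a drum. Throughout the paper a \emph{domain} is a bounded connected open set $\dom\subset\R^n$ with Lipschitz boundary. If
\begin{equation}
\left\{\begin{array}{l}\pr_tv-\Delta v=0,\quad (t,x)\in(0,\infty)\times\dom,\\[5pt] v(0,x)=1,\quad v|_{(0,\infty)\times\pr\dom}=0,\end{array}\right.
\end{equation}
then the \emph{heat content} of $\dom$ is the function $t\mapsto\int_\dom v(t,x)\dd x$. By Duhamel's formula, knowing it is the same as knowing the total heat in the body when it is heated uniformly, or placed in a bath of uniform temperature, according to an arbitrary schedule. The inverse problem asks whether such measurements, which have no spatial resolution, determine $\dom$ up to congruence, that is, up to an isometry of $\R^n$. The known affirmative answers concern special classes of domains, such as triangles \cite{MM}.

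We study this question for the \emph{filtration equation}
\begin{equation}\label{eq}
\left\{\begin{array}{l}\pr_tu-\Delta\varphi(u)=h(t),\quad (t,x)\in Q_T=(0,T)\times\dom,\\[5pt] u(0,x)=0,\quad \varphi(u)|_{(0,T)\times\pr\dom}=g(t).\end{array}\right.
\end{equation}
The inputs $g$ and $h$ depend on time only. The function $\varphi:\R\to\R$ is known, continuous and nondecreasing, and for some $m\geq1$, $C>0$ it satisfies
\begin{equation}\label{growth}
\varphi(0)=0,\qquad C^{-1}|s|^m-C\leq|\varphi(s)|\leq C(1+|s|^m).
\end{equation}

In the thermal interpretation $u$ is the \emph{enthalpy} per unit volume, $\varphi(u)$ is the \emph{temperature} (or its Kirchhoff transform), $h$ is the rate of heating, and $g$ is the temperature of the bath. The choice $\varphi(s)=|s|^{m-1}s$, $m>1$, gives the \emph{porous medium equation}. The choice
\begin{equation}\label{stefan}
\varphi(s)=\min(s,s_0)+(s-s_0-l)_+,\qquad s_0>0,\ l>0,
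\end{equation}
gives the \emph{two-phase Stefan problem} for a body that is initially solid, with melting temperature $s_0$ and latent heat $l$.

We need some notation in order to define solutions. Let $L$ be the operator $-\Delta$ on $\dom$ with Dirichlet boundary conditions, let $G=L^{-1}$, and let $\tau=G1$ be the torsion function. We put $q=m+1$ and $q'=(m+1)/m$. Applying $G$ to \eqref{eq} and integrating in time leads to the following notion.

\begin{dfn}
A function $u\in L^q(Q_T)$ is a weak solution of \eqref{eq} if for almost every $t\in(0,T)$
\begin{equation}\label{weak}
Gu(t)+\int_0^t\varphi(u(s))\dd s=\int_0^t\big(g(s)+h(s)\tau\big)\dd s.
\end{equation}
\end{dfn}

The next statement is classical. We recall its proof in section \ref{forward}.

\begin{thm}\label{thm-forward}
For $0<T<\infty$ and $g,h\in L^\infty(0,T)$, the problem \eqref{eq} has exactly one weak solution.
\end{thm}

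We can therefore define the \emph{heat content map}
\begin{equation}
\Lambda_\dom(g,h)(t)=\int_\dom u(t,x)\dd x.
\end{equation}
For locally bounded inputs on $[0,\infty)$ it is defined for almost every $t>0$. Given two domains $\dom_1,\dom_2\subset\R^n$ and an arbitrarily small $T>0$, we consider two hypotheses:
\begin{itemize}
\item[(H)] $\Lambda_{\dom_1}(0,h)=\Lambda_{\dom_2}(0,h)$ on $(0,T)$ for all $h\in L^\infty(0,T)$;
\item[(B)] $\varphi(s)-s$ is bounded, as in \eqref{stefan}, and $\Lambda_{\dom_1}(g,0)=\Lambda_{\dom_2}(g,0)$ on $(0,T)$ for all $g\in L^\infty(0,T)$.
\end{itemize}
The first describes uniform heating and the second a bath. Our main theorem says that either experiment determines the shape.

\begin{thm}\label{thm-main}
Suppose that $n\leq5$ and that $\varphi$ is not linear. If {\rm(H)} or {\rm(B)} holds, then $\dom_1$ and $\dom_2$ are congruent.
\end{thm}

If the observation time is infinite, one input is enough.

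\begin{cor}\label{cor-single}
There is a function $f_*\in L^\infty_{loc}([0,\infty))$, independent of $\varphi$ and of the domains, with the following property. Suppose that $n\leq5$, that $\varphi$ is not linear, and that $\varphi(s)\neq0$ for $s\neq0$. If $\Lambda_{\dom_1}(0,f_*)=\Lambda_{\dom_2}(0,f_*)$ on $(0,\infty)$, then $\dom_1$ and $\dom_2$ are congruent. When $\varphi(s)-s$ is bounded, the same is true for the input $(f_*,0)$.
\end{cor}

The restriction on the dimension cannot be relaxed.

\begin{thm}\label{thm-counter}
For each $n\geq6$ there are non-congruent, strictly convex domains $\dom_\pm\subset\R^n$ with real analytic boundaries such that $\Lambda_{\dom_+}(g,h)=\Lambda_{\dom_-}(g,h)$ for all $T$, $g$, $h$ and all $\varphi$ as above, linear or not.
\end{thm}

Both theorems follow from a description, valid in all dimensions, of the pairs of domains that have the same data. Following Mendes and Radeschi \cite{MR}, we call a subalgebra $B\subset\R[x_1,\ldots,x_n]$ a \emph{Laplacian algebra} if it contains $1$ and $|x|^2$ and is preserved by $\Delta$. By an \emph{isomorphism} of Laplacian algebras we mean an algebra isomorphism that fixes $|x|^2$ and commutes with $\Delta$.

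\begin{dfn}\label{def-equiv}
Two domains $\dom_1,\dom_2\subset\R^n$ are algebraically equivalent if, after a translation of each of them, there are an isomorphism $\theta:B_1\to B_2$ of Laplacian algebras, a ball $D\supset\overline{\dom_1}\cup\overline{\dom_2}$ centered at the origin, and a sequence $b_k\in B_1$, such that $b_k\to\one_{\dom_1}$ and $\theta b_k\to\one_{\dom_2}$ in $L^2(D)$.
\end{dfn}

\begin{thm}\label{thm-equiv}
Let $n\geq1$. If $\varphi$ is not linear and {\rm(H)} or {\rm(B)} holds, then $\dom_1$ and $\dom_2$ are algebraically equivalent. Conversely, algebraically equivalent domains have the same heat content map for every $\varphi$ and every $T$.
\end{thm}

In particular, the information carried by the data is the same for all nonlinear $\varphi$. We prove Theorem \ref{thm-equiv} in section \ref{inverse}. A rapidly oscillating source has the effect of replacing $\varphi$ by an average of its translates, with weights that we may choose as functions of time. Expanding in these weights, we obtain sums of integrals indexed by binary trees, which can be separated by analyticity in time. They determine an algebra of functions on $\dom$ that is invariant under the heat semigroup. The key point is that the associated conditional expectation $P$ satisfies
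\begin{equation}
|\nabla^kPf|^2=P\la\nabla^kf,\nabla^kPf\ra,\qquad k=0,1,2,\ldots,
\end{equation}
and therefore maps polynomials to polynomials. In section \ref{dimension} we show that every isomorphism of Laplacian algebras in at most five variables is induced by an orthogonal map. In six variables this fails because of an isoparametric quartic of Cartan \cite{Ca2}.

For the linear equation, the small time expansion of the heat content gives the volume, the area of the boundary and certain curvature integrals \cite{BG}. This is how Meyerson and McDonald \cite{MM} determine a triangle among triangles. See \cite{EGW} for the present state of such results, which also cover parallelograms and acute trapezia. The relation between the heat content and the spectrum is examined in \cite{BDK}, \cite{Gi}, \cite{McM}. For nonlinear diffusion, Magnanini and Sakaguchi \cite{MS} obtain curvature information from the content of a ball touching the boundary. We are not aware of an earlier theorem, for any diffusion equation, in which the total heat determines a general domain.

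The closest result we know of is due to Chen and Wang \cite{CW}. The Dirichlet spectrum does not determine a domain \cite{GWW}, but they show that it does so together with the integrals of all products of a fixed number, at least three, of eigenfunctions (see also \cite{Ar}). Those data describe the multiplication on all of $L^2(\dom)$, and uniqueness holds in every dimension. In our problem the products have to be extracted from one scalar output, and only a subalgebra is ever visible.

Several of our tools come from other settings. For the porous medium equation with unknown coefficients, integration in time is combined in \cite{CGN}, \cite{CGU} with an asymptotic regime in which the nonlinear term is of lower order. We use a simple form of this in treating the bath. The averaging of oscillating inputs is the relaxation method of control theory \cite{W}, whose use for generating new directions in a PDE is exemplified by \cite{AS}. Higher order linearization was developed for inverse problems in \cite{KLU}, \cite{FO}, \cite{LLLS}. The link between trees and invariant $\sigma$-algebras has a counterpart for graphs and graphons \cite{Dv}, \cite{DGR}, \cite{GR}. Lytchak and Radeschi \cite{LR} proved that averaging over the leaves of a singular Riemannian foliation of a sphere preserves polynomials. Here no foliation is given, and the averaging is defined only on $\dom$.

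We close with a comment on what is not proved. The linear problem in dimensions $2\leq n\leq5$ is not addressed, since averaging the translates of a linear $\varphi$ gives nothing new. Also, our inputs take both signs and are not uniformly bounded, and we obtain no stability estimate.

\section{The forward problem}\label{forward}

Here we prove Theorem \ref{thm-forward} and a convergence lemma. In this section $\dom$ can be any bounded open set. We write $\la\cdot,\cdot\ra$ also for the integral of a product over $\dom$, and we give $H^{-1}(\dom)$ the norm $\|w\|_{-1}^2=\la w,Gw\ra$.

Since $q\geq2$, the spaces $L^q(\dom)\subset H^{-1}(\dom)\to L^{q'}(\dom)$ form a Gelfand triple, the second embedding being $w\mapsto Gw$. Every element of
\begin{equation}
\mathcal W=\{w\in L^q(Q_T):\ \pr_tGw\in L^{q'}(Q_T)\}
\end{equation}
therefore belongs to $C([0,T];H^{-1}(\dom))$ and satisfies
\begin{equation}\label{energy}
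\frac{\dd}{\dd t}\|w\|_{-1}^2=2\la\pr_tGw,w\ra.
\end{equation}
The identity \eqref{weak} says that $u\in\mathcal W$, $u(0)=0$ and $\pr_tGu+\varphi(u)=g+h\tau$. The map $u\mapsto\varphi(u)$ from $L^q(\dom)$ to $L^{q'}(\dom)$ is continuous and monotone, and by \eqref{growth}
\begin{equation}
\|\varphi(u)\|_{L^{q'}}\leq C(1+\|u\|_{L^q}^{q-1}),\qquad\la\varphi(u),u\ra\geq C^{-1}\|u\|_{L^q}^q-C.
\end{equation}
For an operator with these properties in a Gelfand triple, the Cauchy problem with right hand side in $L^{q'}$ in time has a unique solution in $\mathcal W$ (see \cite[Chapter 2]{Li} or \cite[Theorem 4.10]{Ba}). This proves Theorem \ref{thm-forward}.

\begin{lem}\label{lem-conv}
Let $F_k(t,x,s)$ be measurable in $(t,x)$ and continuous and nondecreasing in $s$, with $|F_k|\leq C(1+|s|^m)$ and $sF_k\geq C^{-1}|s|^q-C$ uniformly in $k$. Let $w_k,w\in\mathcal W$ satisfy
\begin{equation}
\pr_tGw_k+F_k(t,x,w_k)=0,\qquad\|w_k(0)-w(0)\|_{-1}\to0,
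\end{equation}
and put $r_k=\pr_tGw+F_k(t,x,w)$. Suppose that either
\begin{itemize}
\item[\rm(a)] $r_k\to0$ in $L^{q'}(Q_T)$, or
\item[\rm(b)] $r_k\rightharpoonup0$ in $L^{q'}(Q_T)$, and all the $r_k(t)$ lie in one compact subset of $L^{q'}(\dom)$.
\end{itemize}
Then $w_k\rightharpoonup w$ in $L^q(Q_T)$.
\end{lem}

\begin{proof}
By \eqref{energy}, $w_k$ is bounded in $L^q(Q_T)$, and so $\pr_tGw_k$ is bounded in $L^{q'}(Q_T)$. Let $z_k=w_k-w$. For $\xi\in C_0^\infty(\dom)$ the functions $\la z_k,\xi\ra=-\la Gz_k,\Delta\xi\ra$ are bounded in $W^{1,q'}(0,T)$, hence precompact in $C([0,T])$. By \eqref{energy} and monotonicity,
\begin{equation}
\|z_k(t)\|_{-1}^2\leq\|z_k(0)\|_{-1}^2-2\int_0^t\la r_k,z_k\ra\dd s.
\end{equation}
In case (a) the integral tends to zero. In case (b), given $\delta>0$, choose a finite rank operator on $L^{q'}(\dom)$, with range in $C_0^\infty(\dom)$, that is within $\delta$ of the identity on the compact set. It maps $r_k$ to a finite sum $\sum_ia_{ki}(t)\xi_i$ with $a_{ki}\rightharpoonup0$. By the precompactness just noted, the contribution of this sum tends to zero, while the rest is at most $C\delta$. In both cases $z_k(t)\to0$ in $H^{-1}(\dom)$ for every $t$. Together with the bounds above, this gives the claim.
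\end{proof}

\section{The inverse problem}\label{inverse}

This section contains the proof of Theorem \ref{thm-equiv}. Until subsection \ref{converse} we assume that $\varphi$ is not linear and that (H) or (B) holds. We work on the disjoint union $M=\dom_1\sqcup\dom_2$, with $L$ and $G$ acting on each part separately, and we put
\begin{equation}
\ell(X)=\int_{\dom_1}X\dd x-\int_{\dom_2}X\dd x.
\end{equation}
Equality of the data means that $\ell(u(t))=0$ for the corresponding solutions on $M$.

\subsection{A common reformulation of the two experiments}

For a Lipschitz function $\sigma$ on $[0,T]$ with $\sigma(0)=0$, let $u$ be the solution with input $(0,\sigma')$ and let $w=u-\sigma$. Then
\begin{equation}\label{eq-w}
\pr_tGw+\varphi(w+\sigma(t))=0,\qquad w(0)=0.
\end{equation}
We claim that there is a constant $c_0$ such that, for all such $\sigma$,
\begin{equation}\label{data-w}
\ell(w(t))=c_0\sigma(t)\quad\text{for almost every }t.
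\end{equation}
Under (H) this holds with $c_0=-\ell(1)$.

Suppose that (B) holds, so that $m=1$ and $\gamma(s)=s-\varphi(s)$ is bounded. For smooth $g$ with $g(0)=0$, the function
\begin{equation}\label{lin}
y(t)=g(t)-\int_0^tg'(s)e^{-(t-s)L}1\dd s
\end{equation}
solves the linear problem $\pr_tGy+y=g$, $y(0)=0$. If $u_k$ is the solution with input $(kg,0)$, then Lemma \ref{lem-conv}(a), with $F_k=k^{-1}\varphi(ks)-g$ and $r_k=-k^{-1}\gamma(ky)$, shows that $u_k/k\rightharpoonup y$. Hence $\ell(y(t))=0$.

The functions \eqref{lin} can imitate a uniform jump. Let $\delta>0$, and suppose that $(a,\xi)\in\R\times L^2(M)$ is orthogonal to all the pairs
\begin{equation}
\left(\int_0^\delta\eta(s)\dd s,\ \int_0^\delta\eta(s)e^{-(\delta-s)L}1\dd s\right),\qquad\eta\in C_0^\infty(0,\delta).
\end{equation}
Then $a+\la e^{-tL}1,\xi\ra=0$ for $0<t<\delta$, and by analyticity for all $t>0$. Letting $t\to\infty$ gives $a=0$. It follows that $(1,0)$ lies in the closure of the space of these pairs. Taking $g'=\eta$, we find a smooth $g$, equal to $0$ for $t\leq0$ and to $1$ for $t\geq\delta$, such that $\|y(t)-1\|_{L^2(M)}\leq\delta$ for all $t\geq\delta$.

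Now approximate $\sigma$ by step functions and superpose time translates of such inputs. We obtain smooth $g_k$ whose linear solutions $y_k$ converge to $\sigma$ in measure on $(0,T)\times M$. Let $u_k$ be the solution of \eqref{eq} with input $(g_k-\sigma,0)$, and let $w_k=u_k-y_k$. Then $\ell(w_k(t))=0$ and
\begin{equation}
\pr_tGw_k+w_k-\gamma(w_k+y_k)+\sigma=0.
\end{equation}
Since $\gamma$ is bounded, the bounds in Lemma \ref{lem-conv} hold however large $y_k$ may be. Moreover, $r_k=\gamma(w+\sigma)-\gamma(w+y_k)\to0$ in $L^2$ by dominated convergence. Thus $w_k\rightharpoonup w$, and \eqref{data-w} holds with $c_0=0$.

\subsection{Reformulation using rapidly oscillating sources}

Let $\kappa_t(r)$, $0\leq t\leq T$, be probability densities on $\R$, jointly continuous and supported in one compact interval. Put
\begin{equation}
F(t,s)=\int\varphi(s+r)\kappa_t(r)\dd r,
\end{equation}
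and suppose that $w\in C([0,T];L^\infty(M))$ solves
\begin{equation}\label{eq-av}
\pr_tGw+F(t,w)=0,\qquad w(0)=0.
\end{equation}
We claim that
\begin{equation}\label{data-av}
\ell(w(t))=c_0\int r\,\kappa_t(r)\dd r,\qquad0\leq t\leq T.
\end{equation}

By the density of ordinary controls among relaxed ones \cite[Chapter IV]{W}, there are uniformly bounded functions $\sigma_k$ such that
\begin{equation}
\int_0^T\Phi(t,\sigma_k(t))\dd t\to\int_0^T\!\!\int\Phi(t,r)\kappa_t(r)\dd r\dd t
\end{equation}
for every continuous $\Phi$. After approximation in measure we may take each $\sigma_k$ Lipschitz, with $\sigma_k(0)=0$. The map $(t,r)\mapsto\varphi(w(t)+r)$ is continuous into $L^\infty(M)$, so $r_k=\varphi(w+\sigma_k)-F(t,w)$ satisfies condition (b) of Lemma \ref{lem-conv}. The solutions of \eqref{eq-w} with $\sigma=\sigma_k$ therefore converge weakly to $w$, and \eqref{data-av} follows from \eqref{data-w}.

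Next we choose the densities. The distributions $1,\varphi,\varphi',\varphi''$ are linearly independent. Otherwise $\varphi$ would solve an equation of order at most two with constant coefficients and constant right hand side. A solution of polynomial growth of such an equation is either bounded or a polynomial of degree at most two. As $\varphi$ is monotone and unbounded, it would be linear. This is the only place where the nonlinearity of $\varphi$ is used.

We can thus find $\eta_0,\eta_2\in C_0^\infty(\R)$, with zero integrals, such that the smooth functions $\beta_i(s)=-\int\varphi(s+r)\eta_i(r)\dd r$ satisfy
\begin{equation}
\beta_0(0)=1,\qquad\beta_2(0)=\beta_2'(0)=0,\qquad\beta_2''(0)=1.
\end{equation}
Since $\varphi$ takes both signs, there is a probability density $\kappa\in C_0^\infty(\R)$, positive on a compact interval containing the supports of $\eta_0$ and $\eta_2$, with $\int\varphi\kappa\dd r=0$. The function $\varphi$ is not constant on that interval, so $\mu=\int\kappa\dd\varphi>0$, and
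\begin{equation}
\int\varphi(s+r)\kappa(r)\dd r=\mu\big(s-\beta(s)\big),\qquad\beta\in C^\infty(\R),\quad\beta(0)=\beta'(0)=0.
\end{equation}

Let $I$ and $J$ be disjoint finite sets with $|I|=|J|+1$, and let $\alpha_v\in C_0^\infty(0,T)$, $v\in I\cup J$, have disjoint supports. For small parameters $\epsilon=(\epsilon_v)$,
\begin{equation}
\kappa_t=\kappa+\mu\sum_{i\in I}\epsilon_i\alpha_i(t)\eta_0+\mu\sum_{j\in J}\epsilon_j\alpha_j(t)\eta_2
\end{equation}
is a probability density. The corresponding nonlinearity is $F=\mu(s-\Psi)$, where
\begin{equation}
\Psi(t,s)=\beta(s)+\sum_{i\in I}\epsilon_i\alpha_i(t)\beta_0(s)+\sum_{j\in J}\epsilon_j\alpha_j(t)\beta_2(s).
\end{equation}

\subsection{Higher order expansions and sums over trees}

The Dirichlet heat semigroup of an open set is holomorphic on $L^1$ \cite{Ou}, so by duality it is analytic on $L^\infty(M)$. Analytic semigroups, strongly continuous or not, have maximal H\"older regularity \cite[Theorem 4.3.1]{Lu}. This means that
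\begin{equation}
\mathcal Mf(t)=\mu L\int_0^te^{-\mu(t-s)L}f(s)\dd s
\end{equation}
defines a bounded operator on the Banach algebra
\begin{equation}
\mathcal C=\{f\in C^{1/2}([0,T];L^\infty(M)):\ f(0)=0\}.
\end{equation}
It satisfies $\pr_tG\mathcal Mf+\mu\mathcal Mf=\mu f$. Put $E(t)=\mu Le^{-\mu tL}$ for $t>0$ and $E(t)=0$ for $t<0$. For $t$ outside the support of $f$ we have $\mathcal Mf(t)=\int_0^TE(t-s)f(s)\dd s$.

By Taylor's formula, $(w,\epsilon)\mapsto\Psi(\cdot,w)$ is a smooth map with values in $\mathcal C$. At $(0,0)$ it vanishes together with its derivative in $w$. The implicit function theorem gives a solution $w\in\mathcal C$ of
\begin{equation}\label{fixed}
w=\mathcal M\Psi(\cdot,w)
\end{equation}
that depends smoothly on $\epsilon$ and vanishes at $\epsilon=0$. It solves \eqref{eq-av}. For a nonempty $S\subset I\cup J$, let $w_S$ be the derivative of $w$ at $\epsilon=0$, taken once in each $\epsilon_v$ with $v\in S$. When $t$ lies to the right of the supports of all the $\alpha_v$, the right hand side of \eqref{data-av} does not depend on $\epsilon$. For such $t$,
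\begin{equation}\label{data-S}
\ell(w_{I\cup J}(t))=0.
\end{equation}

Call $|S\cap I|-|S\cap J|$ the weight of $S$. We claim that $w_S=0$ if the weight is less than one, and that for sets of weight one
\begin{equation}\label{recursion}
w_{\{i\}}=\mathcal M\alpha_i,\qquad w_S=\sum_{j\in S\cap J}\ \sum_{\{S',S''\}}\mathcal M(\alpha_jw_{S'}w_{S''})\quad\text{if }|S|>1,
\end{equation}
where the inner sum is over the partitions of $S\setminus\{j\}$ into two sets of weight one. To prove this, differentiate \eqref{fixed} and use induction on $|S|$. A nonzero term coming from $\beta$ contains at least two factors $w_{S'}$, so it can occur only if $S$ has weight at least two. A nonzero term coming from $\beta_0$, with $k$ such factors, requires weight at least $k+1$. One coming from $\beta_2$ has $k\geq2$ factors and requires weight at least $k-1$. The only terms that remain in weight at most one are those in \eqref{recursion}.

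The recursion is solved by a sum over trees. Consider the rooted trees whose leaves are the elements of $I$, whose inner nodes are the elements of $J$, and in which each inner node has two unordered children. Given distinct real times $t_v$, $v\in I\cup J$, and functions $X_i\in L^\infty(M)$, $i\in I$, assign to an inner node $j$ with children $v,v'$ the function
\begin{equation}
X_j=\big(E(t_j-t_v)X_v\big)\big(E(t_j-t_{v'})X_{v'}\big).
\end{equation}
For $t>\max_vt_v$ define
\begin{equation}
\mathcal K=\sum_{\text{trees}}\ell\big(E(t-t_{\rm root})X_{\rm root}\big).
\end{equation}
By \eqref{recursion}, the left hand side of \eqref{data-S} is the integral of $\mathcal K\prod_v\alpha_v(t_v)$ over the $t_v$, with all $X_i=1$. The $\alpha_v$ are arbitrary, so in this case $\mathcal K=0$ when all the times lie in $(0,T)$. For each fixed ordering of the times $\mathcal K$ is real analytic, and hence the restriction to $(0,T)$ can be dropped.

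\subsection{Separation of the trees and the determination of an algebra}\label{algebra}

Call a set $\mathcal S\subset L^\infty(M)$ \emph{admissible} if $\mathcal K=0$ for all $I$, $J$, all times, and all choices of $X_i\in\mathcal S$. We have just shown that $\{1\}$ is admissible.

\begin{lem}\label{lem-trees}
Let $\mathcal S$ be admissible, $X,Y\in\mathcal S$, $a,a'>0$, and $Z=(E(a)X)(E(a')Y)$. Then $\mathcal S\cup\{Z\}$ is admissible.
\end{lem}

\begin{proof}
We use induction on the number of leaves that carry $Z$. Consider a sum $\mathcal K$ in which the leaf $v$ carries $Z$. Move $v$ from $I$ to $J$, keeping its time, and add two new leaves that carry $X$ and $Y$, with times $s$ and $s'$. The new sum vanishes by the induction hypothesis.

Fix all the times other than $s,s'$, and write the new sum as $\sum_{j,j'}\mathcal K_{jj'}(s,s')$, where $\mathcal K_{jj'}$ collects the trees in which the new leaves have parents $j$ and $j'$. The function $\mathcal K_{jj'}$ is real analytic in the quadrant $\{s<t_j,\ s'<t_{j'}\}$ and zero outside it. Suppose that some of these functions do not vanish identically, and among them take one with $t_j+t_{j'}$ maximal. Near the corner of its quadrant it is the only nonzero term. It must then vanish there, and so it vanishes identically, a contradiction. In particular $\mathcal K=\mathcal K_{vv}(t_v-a,t_v-a')=0$.
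\end{proof}

By Zorn's lemma there is a maximal admissible set $\mathcal S$ containing $1$. The sums $\mathcal K$ are multilinear in the $X_i$, and continuous along uniformly bounded sequences that converge in $L^2(M)$. By maximality, $\mathcal S$ is a linear space, it is closed under such limits, and it contains the functions $Z$ of Lemma \ref{lem-trees}. Since $\int_a^\infty E(t)\dd t=e^{-\mu aL}$, it follows that
\begin{equation}
(e^{-aL}X)(e^{-a'L}Y)\in\mathcal S,\qquad X,Y\in\mathcal S,\quad a,a'\geq0.
\end{equation}
Thus $\mathcal S$ is a unital algebra, invariant under $e^{-tL}$ and hence under $G=\int_0^\infty e^{-tL}\dd t$. The case $|I|=1$ gives $\ell(E(t)X)=0$, and integrating in $t$ we get
\begin{equation}\label{ell-zero}
\ell(X)=0,\qquad X\in\mathcal S.
\end{equation}

Let $\mathfrak A_j$ be the $\sigma$-algebra on $\dom_j$ generated by the restrictions of the elements of $\mathcal S$. These restrictions form a unital algebra of bounded functions, so they are dense in $L^2(\dom_j,\mathfrak A_j)$. By \eqref{ell-zero}, any sequence $\mathbf X$ of elements of $\mathcal S$ has the same joint moments on $\dom_1$ and on $\dom_2$. It therefore has the same joint distribution. Consequently
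\begin{equation}\label{Theta}
\Theta:\ \Phi(\mathbf X)|_{\dom_1}\longmapsto\Phi(\mathbf X)|_{\dom_2},\qquad\Phi\text{ Borel},
\end{equation}
is a well defined bijection between the $\mathfrak A_1$-measurable and the $\mathfrak A_2$-measurable functions, modulo null sets. It preserves integrals and commutes with Borel operations.

The spaces $L^2(\dom_j,\mathfrak A_j)$ are invariant under $G$, and $\Theta G=G\Theta$ on $L^2(\dom_1,\mathfrak A_1)$. Since $G$ is self-adjoint, it also commutes with the conditional expectation $P_j$ of $L^2(\dom_j)$ onto $L^2(\dom_j,\mathfrak A_j)$.

\subsection{Polynomials and the determination of a Laplacian algebra}\label{polynomials}

We omit the index $j$ in statements that hold for both domains. Let $\mathcal A$ be the algebra of smooth $\mathfrak A$-measurable functions on $\dom$. The torsion function $\tau$ belongs to $\mathcal A$, it is positive, and it tends to zero at $\pr\dom$. Also $\Theta\tau_1=\tau_2$. Composing $\tau$ with a smooth function, we obtain cutoffs $\chi_\delta\in\mathcal A\cap C_0^\infty(\dom)$ that are equal to $1$ on $\{\tau>\delta\}$ and correspond to each other under $\Theta$.

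If $f\in C_0^\infty(\dom)$, then $Pf=G^kP(-\Delta)^kf$ for every $k$. By interior regularity $Pf$ is smooth, and $\Delta Pf=P\Delta f$. Now $P$ commutes with multiplication by the indicator of $\{\tau>\delta\}$, so for any $f\in C^\infty(\dom)$ we may define $Pf$ on this set as $P(\chi_\delta f)$. This gives a projection $P:C^\infty(\dom)\to\mathcal A$, which agrees with the original one on square integrable functions and satisfies
\begin{equation}\label{P-rules}
P\Delta f=\Delta Pf,\qquad P(af)=aPf,\qquad f\in C^\infty(\dom),\ a\in\mathcal A.
\end{equation}
In particular $\Delta\mathcal A\subset\mathcal A$. In the same way, the identities $\Theta(\chi_\delta a)=G^k\Theta(-\Delta)^k(\chi_\delta a)$ show that $\Theta$ maps $\mathcal A_1$ onto $\mathcal A_2$ and commutes with $\Delta$.

Let $\Gamma_k(f,f')=\la\nabla^kf,\nabla^kf'\ra$, and write $\Gamma=\Gamma_1$. These expressions are built from products and $\Delta$ alone, because $\Gamma_0(f,f')=ff'$ and
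\begin{equation}\label{Gamma}
2\Gamma_{k+1}(f,f')=\Delta\Gamma_k(f,f')-\Gamma_k(\Delta f,f')-\Gamma_k(f,\Delta f').
\end{equation}
Hence $\Theta$ commutes with every $\Gamma_k$. By \eqref{P-rules} and induction on $k$,
\begin{equation}\label{P-Gamma}
P\Gamma_k(f,a)=\Gamma_k(Pf,a),\qquad f\in C^\infty(\dom),\ a\in\mathcal A.
\end{equation}
If $p$ is a polynomial of degree less than $k$, the choice $f=p$, $a=Pp$ gives
\begin{equation}
|\nabla^kPp|^2=P\Gamma_k(p,Pp)=0.
\end{equation}
As $\dom$ is connected, $Pp$ is a polynomial. Let $B_j$ be the algebra of the polynomials whose restrictions to $\dom_j$ lie in $\mathcal A_j$. Then $P_j$ maps polynomials onto $B_j$. Since $\Theta$ commutes with the $\Gamma_k$, it restricts to an algebra isomorphism $\theta:B_1\to B_2$.

Next we locate the origin. The polynomial $\rho=P_1|x|^2$ has $\Delta\rho=2n$, and by \eqref{P-Gamma} it has $|\nabla^2\rho|^2=P_1(2\Delta\rho)=4n$. Therefore
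\begin{equation}
|\nabla^2\rho-2\,\mathrm{Id}|^2=4n-8n+4n=0.
\end{equation}
After a translation of $\dom_1$ we thus have $|x|^2\in B_1$. The polynomial $\rho'=\theta|x|^2$ satisfies the same two identities as $\rho$, and also $|\nabla\rho'|^2=4\rho'$. After a translation of $\dom_2$ it is equal to $|x|^2$. So $\theta$ is an isomorphism of Laplacian algebras.

The Euler operator is $x\cdot\nabla=\frac12\Gamma(\cdot,|x|^2)$. It follows that any Laplacian algebra is graded and that any isomorphism preserves the grading. By \eqref{P-Gamma}, $P$ preserves the grading of polynomials as well. In particular $\theta$ and $P$ preserve the value at the origin. If $D$ is a ball centered at the origin, Pizzetti's formula expresses the integral of a polynomial $p$ over $D$ as a fixed linear combination of the numbers $\Delta^kp(0)$. Hence
\begin{equation}\label{ball}
\int_D\theta b\dd x=\int_Db\dd x,\qquad\int_DPp\dd x=\int_Dp\dd x.
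\end{equation}
Note that the first identity holds for every isomorphism of Laplacian algebras. It shows that $\theta$ extends to a unitary map between the closures $\overline{B_j}$ in $L^2(D)$.

Take $D\supset\overline{\dom_1}\cup\overline{\dom_2}$. The second identity, applied to $pb$ with $b\in B$, shows that $Pp$ is the orthogonal projection of $p$ onto $\overline B$ in $L^2(D)$. On the other hand, $P$ is a conditional expectation on $\dom$, so $\one_\dom$ is orthogonal to $p-Pp$. Polynomials are dense in $L^2(D)$, and we conclude that $\one_{\dom_j}\in\overline{B_j}$. Finally, for $b\in B_1$,
\begin{equation}
\int_D(\theta\one_{\dom_1})(\theta b)\dd x=\int_{\dom_1}b\dd x=\int_{\dom_2}\theta b\dd x,
\end{equation}
because $\Theta$ preserves integrals. Thus $\theta\one_{\dom_1}=\one_{\dom_2}$, and the domains are algebraically equivalent.

\subsection{The converse}\label{converse}

Suppose now that $\theta$ and $D$ are as in Definition \ref{def-equiv}, and let $\mathfrak B_j$ be the $\sigma$-algebra on $D$ generated by $B_j$. Then $\overline{B_j}=L^2(D,\mathfrak B_j)$. By \eqref{ball}, $\theta$ preserves joint distributions on $D$. As in \eqref{Theta}, it extends to a map $\Theta$ on all $\mathfrak B_1$-measurable functions, and $\Theta\one_{\dom_1}=\one_{\dom_2}$.

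Let $r$ be the radius of $D$, and let $L_D$ and $G_D$ be its Dirichlet Laplacian and Green operator. The map $b\mapsto-\Delta((r^2-|x|^2)b)$ on $B_j$ is injective and does not raise degrees, so it is bijective. Therefore $G_D$ preserves $B_j$ and commutes with $\theta$. The self-adjoint operators $G_D$ and $V_j=1-\one_{\dom_j}$ both preserve $\overline{B_j}$, hence also its orthogonal complement, and they are intertwined by $\Theta$. The same is then true of
\begin{equation}
(L_D+kV_j)^{-1}=(\mathrm{Id}+kG_DV_j)^{-1}G_D,\qquad k>0.
\end{equation}
Since $\dom_j$ is Lipschitz, the functions in $H_0^1(D)$ that vanish almost everywhere outside $\dom_j$ are exactly those in $H_0^1(\dom_j)$. As $k\to\infty$, the operators above thus converge strongly to the Green operator of $\dom_j$. So the Green operators of $\dom_1$ and $\dom_2$ preserve $\mathfrak B_j$-measurability and are intertwined by $\Theta$.

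The existence argument of section \ref{forward} can now be carried out in the closed subspace $L^q(\dom_1,\mathfrak B_1)$. By uniqueness, the solution $u(t)$ on $\dom_1$ is $\mathfrak B_1$-measurable for almost every $t$. Applying $\Theta$ to \eqref{weak} shows that $\Theta u$ is the solution on $\dom_2$. The two solutions have the same integral, and Theorem \ref{thm-equiv} is proved.

\section{The role of the dimension}\label{dimension}

In this section we prove Theorems \ref{thm-main} and \ref{thm-counter} and Corollary \ref{cor-single}. The first rests on the following fact.

\begin{lem}\label{lem-rigid}
If $n\leq5$ and $\theta:B_1\to B_2$ is an isomorphism of Laplacian algebras, then there is an $R\in O(n)$ such that $\theta b=b\circ R$ for all $b\in B_1$.
\end{lem}

Together with Theorem \ref{thm-equiv}, the lemma gives $\one_{\dom_2}=\one_{\dom_1}\circ R$ almost everywhere, after translations. A Lipschitz domain is the interior of its closure, so $\dom_1=R\dom_2$, which is Theorem \ref{thm-main}. The next three subsections prove the lemma.

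\subsection{Enlarging the algebra}

Choose $b_1=|x|^2,b_2,\ldots,b_k\in B_1$ with $db_1\wedge\cdots\wedge db_k\not\equiv0$ and $k$ maximal. Put $\pi=(b_1,\ldots,b_k)$, $\pi'=(\theta b_1,\ldots,\theta b_k)$, and
\begin{equation}
\mathcal F=\{p\in\R[x]:\ dp\wedge db_1\wedge\cdots\wedge db_k\equiv0\}\supset B_1.
\end{equation}
Let $D$ be the unit ball. Let $U\subset D$ be a nonempty open set on which $\pi$ is a submersion with connected fibers, and let $V=\pi(U)$. On $U$, each $p\in\mathcal F$ has the form $\hat p\circ\pi$, with $\hat p$ real analytic on $V$. For $f\in C^\infty(V)$ we have on $U$
\begin{equation}
\Delta(f\circ\pi)=(\mathcal Lf)\circ\pi,\qquad\mathcal L=\sum_{i,j}\widehat{\Gamma(b_i,b_j)}\,\pr_i\pr_j+\sum_i\widehat{\Delta b_i}\,\pr_i.
\end{equation}
In particular $\mathcal F$ is a Laplacian algebra.

The space $B_1$ has a countable basis, and by \eqref{ball} the map $\theta$ preserves joint distributions on $D$. Hence the set
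\begin{equation}
\{x\in D:\ \pi'(x)\in V,\ \theta b(x)=\hat b(\pi'(x))\text{ for all }b\in B_1\}
\end{equation}
has measure at least $|U|$. It meets some component $U'$ of $\pi'^{-1}(V)$ in a set of positive measure. By analyticity, $\theta b=\hat b\circ\pi'$ throughout $U'$ for all $b\in B_1$, and so $\Delta(f\circ\pi')=(\mathcal Lf)\circ\pi'$ on $U'$. For $p\in\mathcal F$, the recursion \eqref{Gamma} now gives
\begin{equation}
|\nabla^j(\hat p\circ\pi')|^2=\widehat{\Gamma_j(p,p)}\circ\pi'=0\quad\text{on }U',\qquad j>\deg p.
\end{equation}
Thus $\hat p\circ\pi'$ agrees on $U'$ with a polynomial, which we call $\theta p$. We have extended $\theta$ to a unital homomorphism $\mathcal F\to\R[x]$ that commutes with $\Delta$ and fixes $|x|^2$.

\subsection{The possible algebras in dimensions up to five}

We claim that $\mathcal F$ is the algebra of invariants of one of the following groups $K$:
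\begin{enumerate}
\item[(i)] $SO(V_1)\times\cdots\times SO(V_s)$, where $\R^n=V_0\oplus\cdots\oplus V_s$ is an orthogonal decomposition, $s\geq0$, and $\dim V_i\geq2$ for $i\geq1$;
\item[(ii)] the circle acting on $\R^n=\C^2\oplus V_0$ by $(z_1,z_2,y)\mapsto(e^{ia_1t}z_1,e^{ia_2t}z_2,y)$, where $a_1,a_2$ are coprime positive integers;
\item[(iii)] $SO(3)$, acting by conjugation on the space $\R^5$ of traceless symmetric $3\times3$ matrices.
\end{enumerate}
This is in line with the homogeneity theorems for low dimensional foliations of spheres in \cite{GG}, \cite{Ra}. We give a direct argument. It is enough to find a $K$ in the list whose orbits have tangent spaces $\ker d\pi$ on some nonempty open set.

The map $\pi$ is proper and its image has interior points. Let $\Sigma$ be a component of a nonempty regular fiber. It is a compact, connected, orientable analytic submanifold of dimension $d=n-k$, and it has a connected neighborhood $W$ on which $\pi$ is a trivial fibration. We call the fibers in $W$ \emph{leaves}, and the smooth functions on $W$ that are constant on leaves \emph{basic}. Basic functions are preserved by $\Delta$ and by all the $\Gamma_j$. The map $\pi|_W$ is a Riemannian submersion for the metric on $\pi(W)$ whose inverse has the entries $\Gamma(b_i,b_j)$.

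The gradients of basic functions restrict to a $k$-dimensional space $\mathcal N$ of normal fields along $\Sigma$. They have constant inner products, and the position vector $x$ is one of them. For $X=\nabla f$, the shape operator $S_X$ is the tangential block of $-\nabla^2f$. In an orthonormal basis of $\mathcal N$ the normal block of $\nabla^2f$ is constant along $\Sigma$, because
\begin{equation}
2\nabla^2f(\nabla f',\nabla f'')=\Gamma(f',\Gamma(f,f''))+\Gamma(f'',\Gamma(f,f'))-\Gamma(f,\Gamma(f',f'')).
\end{equation}
For $X'\in\mathcal N$, the tangential part of $\nabla^2f(X',\cdot)$ is O'Neill's tensor $A_{X'}X$. Its length is constant along $\Sigma$, since by \cite{ON} the number $3|A_{X'}X|^2$ is the unnormalized sectional curvature of $\pi(W)$ on the pair $\pi_*X,\pi_*X'$. As $\Delta f$ and $|\nabla^2f|^2$ are basic, we conclude that
\begin{equation}\label{const}
\operatorname{tr}S_X\ \text{ and }\ \operatorname{tr}S_X^2\ \text{ are constant on }\Sigma,\qquad X\in\mathcal N.
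\end{equation}
The same holds on the other leaves.

Lines normal to $\Sigma$ project to geodesics, so the nearby leaves are the sets $\{x+X(x):x\in\Sigma\}$, with $X\in\mathcal N$ small. The claim therefore follows whenever
\begin{equation}\label{criterion}
\Sigma\text{ is an orbit of }K\text{ and the fields in }\mathcal N\text{ are }K\text{-equivariant}.
\end{equation}
If $d=0$ we take $K$ trivial, and if $k=1$ we take $K=SO(n)$. Three cases remain.

\emph{The case $d=1$.} Let $e$ be a unit field tangent to the leaves, and let $\lambda(x)$ be the length of the leaf through $x$. For basic $f$, the flow of $\nabla f$ maps leaves to leaves, and $\la\nabla_ee,\nabla f\ra$ is basic by \eqref{const}. The first variation of length then gives $\nabla\lambda=-\lambda\nabla_ee$. It follows that $Y=\lambda e$ is a Killing field. Indeed, $\la\nabla_eY,e\ra=0$, and for gradients $X,X'$ of basic functions
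\begin{equation}
\begin{split}
\la\nabla_eY,X\ra+\la\nabla_XY,e\ra&=\la\lambda\nabla_ee+\nabla\lambda,X\ra=0,\\
\la\nabla_XY,X'\ra+\la\nabla_{X'}Y,X\ra&=-\lambda\,e\la X,X'\ra=0.
\end{split}
\end{equation}
Since $\la Y,x\ra=0$, the field $Y$ is linear. All its orbits in $W$ have period one, so it generates a circle in $SO(n)$. For $n\leq5$ such a circle is of type (i) or (ii).

\emph{The case $k=2$.} The leaves in the sphere that contains $\Sigma$ are parallel hypersurfaces of constant mean curvature. So $\Sigma$ is isoparametric, with at most $n-2\leq3$ distinct principal curvatures. By Cartan's classification (\cite{Ca1}, see also \cite[Chapter 3]{CR}), $\Sigma$ is a round sphere, a product of two round spheres, or a principal orbit of the group (iii). The space $\mathcal N$ is spanned by $x$ and the unit normal in the sphere, so \eqref{criterion} holds.

\emph{The case $n=5$, $k=3$, $d=2$.} Let $x/|x|,X_1,X_2$ be an orthonormal basis of $\mathcal N$, and let $S_i=S_{X_i}$. By \eqref{const}, the traceless parts $S_1^\circ,S_2^\circ$ have a constant Gram matrix. The one-form $\omega=\la dX_1,X_2\ra$ on $\Sigma$ has the constant length $|A_{X_2}X_1|$. In an oriented orthonormal frame the Ricci equation reads $d\omega(e_1,e_2)=\la[S_1,S_2]e_1,e_2\ra$. The square of this function is a fixed positive multiple of the Gram determinant, so the function is constant. By Stokes' theorem it is zero. After a constant rotation of $X_1,X_2$ we may therefore assume that $S_2^\circ=0$.

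If $S_1^\circ=0$ as well, then $\Sigma$ is totally umbilic, hence a round $2$-sphere. Since $|x|$ is constant on it, it is an orbit of $SO(V_1)$ for a subspace $V_1$ of dimension three. A one-form of constant length on a $2$-sphere vanishes. So the fields in $\mathcal N$ are parallel in the normal bundle, and \eqref{criterion} holds.

Otherwise $S_1$ has two distinct constant eigenvalues. In a local orthonormal eigenframe $e_1,e_2$, the second fundamental form is diagonal, with entries $N_1,N_2\in\mathcal N$. These are nonzero because $\la N_i,x\ra=-1$. The surface $\Sigma$ carries a line field, so by the Gauss--Bonnet theorem its constant curvature $\la N_1,N_2\ra$ is zero. The Codazzi equation gives
\begin{equation}
\nabla^\perp_{e_2}N_1=\la\nabla_{e_1}e_1,e_2\ra(N_1-N_2).
\end{equation}
Taking the inner product with $N_1$, we get $\la\nabla_{e_1}e_1,e_2\ra=0$. The same holds with the indices exchanged, so the frame is parallel on $\Sigma$.

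In the corresponding flat coordinates $\pr_s\pr_tx=0$. Thus $x=c_1(s)+c_2(t)$, with $c_1'(s)\perp c_2'(t)$ for all $s,t$. The velocities of the two curves span orthogonal subspaces $V_1,V_2$. Each has dimension at least two, hence at most three. Since $|x|$ is constant, the component of $x$ in $V_i$ traces a curve of constant curvature on a sphere in $V_i$ centered at the origin. Such a curve is a circle. So $V_1$ and $V_2$ are planes, and $\Sigma$ coincides locally with an orbit of $SO(V_1)\times SO(V_2)$. By analyticity it is equal to that orbit. The space $\mathcal N$ is spanned by $N_1$, $N_2$ and a unit normal orthogonal to both, which must be a constant vector in $V_0$. Again \eqref{criterion} holds, and the claim is proved.

\subsection{The determination of the orthogonal map}

Recall that $\theta:\mathcal F\to\R[x]$ commutes with $\Delta$ and $\Gamma$, fixes $|x|^2$, and hence preserves the grading. It suffices to find $R$ on a set of generators.

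In case (i), $\mathcal F$ is generated by orthonormal coordinates $y_j$ on $V_0$ and by the squared norms $\rho_i$ of the components in $V_i$, $i\geq1$. The $\theta y_j$ are orthonormal linear forms. The identities $\Gamma(\rho_i,\rho_i)=4\rho_i$ and $\Delta\rho_i=2\dim V_i$ show that $\theta\rho_i$ is the quadratic form of an orthogonal projection of rank $\dim V_i$. Since $\sum(\theta y_j)^2+\sum\theta\rho_i=|x|^2$, these forms come from an orthogonal decomposition of $\R^n$ with the same dimensions. This gives $R$.

In case (ii), the generators are the $y_j$, $|z_1|^2$, $|z_2|^2$, and the real and imaginary parts of $\zeta=z_1^{a_2}\bar z_2^{a_1}$. By the previous argument we may assume that $\theta$ fixes the $y_j$, $|z_1|^2$ and $|z_2|^2$. Extend $\theta$ complex linearly. Then $|\theta\zeta|^2=|z_1|^{2a_2}|z_2|^{2a_1}$, so by unique factorization $\theta\zeta$ is a monomial in $z_1,\bar z_1,z_2,\bar z_2$ with a coefficient of modulus one. As it is harmonic, it does not contain a variable together with its conjugate. Hence $\theta\zeta=\zeta\circ R$ for some $R\in O(2)\times O(2)$.

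In case (iii), $\mathcal F$ is generated by $|x|^2$ and a cubic $\psi$, a multiple of the determinant. It has no nonzero element of degree one, and its elements of degree four are multiples of $|x|^4$. We can therefore normalize $\psi$ so that
\begin{equation}\label{cubic}
\Delta\psi=0,\qquad|\nabla\psi|^2=9|x|^4.
\end{equation}
The cubic $\theta\psi$ also solves \eqref{cubic}. By a result of Cartan \cite{Ca1}, whose short proof we include, these equations determine a cubic form on $\R^5$ up to $O(5)$. Put the last coordinate axis through a maximum point on the unit sphere. Then $\psi=t^3+t\psi_2(y)+\psi_3(y)$, with $y\in\R^4$ and $\psi_j$ homogeneous of degree $j$. Comparing powers of $t$ gives $\Delta\psi_2=-6$, $\Delta\psi_3=0$ and
\begin{equation}
6\psi_2+|\nabla\psi_2|^2=18|y|^2,\qquad\nabla\psi_2\cdot\nabla\psi_3=0,\qquad\psi_2^2+|\nabla\psi_3|^2=9|y|^4.
\end{equation}
By the first of these and the trace condition, $\psi_2=\frac32|\xi|^2-3|\eta|^2$ in suitable coordinates $y=(\xi,\eta)\in\C^2$. By the second, $\psi_3=\operatorname{Re}(\bar\eta\,c(\xi))$, where $c$ is a complex valued quadratic form, and $c$ is harmonic. The third, at $\eta=0$, gives $|c|^2=\frac{27}4|\xi|^4$. As in case (ii), $c=\frac{3\sqrt3}2\xi^2$ after an orthogonal change of $\xi$. This completes the proof of Lemma \ref{lem-rigid}.

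\subsection{Non-uniqueness in dimensions six and higher}

Write $x=(z,y)\in\C^3\times\R^{n-6}$, and let
\begin{equation}
\psi=|z|^4-2|z\cdot z|^2,\qquad z\cdot z=z_1^2+z_2^2+z_3^2.
\end{equation}
Since $z\cdot z$ is holomorphic, the function $f=|z\cdot z|^2$ satisfies $\Delta f=16|z|^2$ and $|\nabla f|^2=16|z|^2f$. From this we find
\begin{equation}\label{quartic}
\Delta\psi=0,\qquad\Gamma(\psi,\psi)=16|z|^6,\qquad\Gamma(\psi,|z|^2)=8\psi,\qquad\Gamma(\psi,|y|^2)=0.
\end{equation}
Let $B$ be generated by the algebraically independent polynomials $|z|^2$, $\psi$ and, if $n>6$, $|y|^2$. By \eqref{quartic} and the chain rule, $B$ is a Laplacian algebra. The relations \eqref{quartic} are unchanged when $\psi$ is replaced by $-\psi$, so this substitution defines an isomorphism $\theta:B\to B$. Put
\begin{equation}
\dom_\pm=\left\{x\in\R^n:\ |x|^4\pm\tfrac1{10}\psi(x)<1\right\}.
\end{equation}
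By \eqref{Gamma} and \eqref{quartic} we have $|\nabla^2\psi|^2=480|z|^4$, while $\nabla^2|x|^4\geq4|x|^2\,\mathrm{Id}$. The defining quartics thus have positive definite Hessians away from the origin, and $\dom_\pm$ are strictly convex domains with analytic boundaries. The extension of $\theta$ described in subsection \ref{converse} commutes with Borel operations, so it maps $\one_{\dom_+}$ to $\one_{\dom_-}$. By Theorem \ref{thm-equiv}, the two heat content maps are equal.

Both domains are symmetric about the origin. A congruence between them would therefore be an orthogonal map $R$, and by homogeneity $\psi\circ R=-\psi$. It would exchange the sets where $\psi$ attains its maximum and its minimum on the unit sphere, namely
\begin{equation}
\{(z,0):|z|=1,\ z\cdot z=0\}\qquad\text{and}\qquad\{(z,0):|z|=1,\ |z\cdot z|=1\}.
\end{equation}
The first consists of the $z$ for which $\sqrt2\operatorname{Re}z$ and $\sqrt2\operatorname{Im}z$ are orthonormal in $\R^3$. It is homeomorphic to $SO(3)$ and has finite fundamental group. The second is mapped to the unit circle by $z\cdot z$, and this map has degree two on a loop $t\mapsto e^{it}z$. Its fundamental group is infinite. So no such $R$ exists, which proves Theorem \ref{thm-counter}.

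\subsection{A single measurement}

It remains to prove Corollary \ref{cor-single}. Let $f_1,f_2,\ldots$ be a sequence in which every step function on $(0,1)$ with rational values and rational jump points occurs infinitely often. Put $A_k=k+\sum_{i<k}\|f_i\|_{L^\infty}^2$. Define $f_*$ by running, for $k=1,2,\ldots$ in turn, the input zero for a time $A_k$ and then the input $f_k$ for a unit time. Let $s_k$ be the time at which $f_k$ starts.

Let $u$ be the solution on a domain $\dom$ with input $(0,f_*)$ or $(f_*,0)$. By \eqref{energy}, \eqref{growth} and Young's inequality, $\|u\|_{-1}^2$ grows by at most $C(1+\|f_i\|_{L^\infty}^2)$ while $f_i$ is running, and it does not grow during the pauses. At the start of the $k$-th pause it is thus at most $CA_k$. Since $\varphi$ vanishes only at zero, for each $\delta>0$ there is a $c_\delta>0$ such that $s\varphi(s)\geq c_\delta(s^2-\delta^2)$. If $\lambda_1$ is the first eigenvalue of $L$, then during a pause
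\begin{equation}
\frac{\dd}{\dd t}\|u\|_{-1}^2\leq-2c_\delta\left(\lambda_1\|u\|_{-1}^2-\delta^2|\dom|\right).
\end{equation}
Hence $\|u(s_k)\|_{-1}^2\leq CA_ke^{-2c_\delta\lambda_1A_k}+\delta^2|\dom|/\lambda_1$, and so $u(s_k)\to0$ in $H^{-1}(\dom)$.

Given $f\in L^\infty(0,1)$, choose a uniformly bounded subsequence of $(f_k)$ that converges to $f$ in $L^2(0,1)$. By Lemma \ref{lem-conv}(a), along this subsequence $u(s_k+\cdot)$ converges weakly in $L^q(Q_1)$ to the solution with input $(0,f)$, respectively $(f,0)$. Equality of the two measured curves therefore implies (H), respectively (B), with $T=1$, and Theorem \ref{thm-main} applies.

\end{document}
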